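\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\JJ{\mathcal J}
\newcommand\FF{\mathcal F}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Mod}{Mod}

\begin{document}
\title[Quasisymmetries and the canonical decomposition]{Quasisymmetries preserve the canonical decomposition of expanding Thurston maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An obstructed expanding Thurston map has a fractal visual sphere, and splits along its canonical obstruction into rational maps. We prove that the quasisymmetric geometry of the sphere determines this splitting. In particular, quasisymmetries between such spheres match the Julia sets of the rational pieces, and they are bi-Lipschitz in the angular coordinate of every Fatou component.

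As an application we classify, up to quasisymmetry, an infinite family of spheres of conformal dimension~$2$ indexed by the Misiurewicz quadratic polynomials: the sphere determines the polynomial up to complex conjugation.
\end{abstract}
\maketitle

\section{Introduction}
Let $f\colon S^2\to S^2$ be an expanding Thurston map without periodic critical points. Its \emph{visual sphere} $X_f$ is $S^2$ with a visual metric, see~\S\ref{ss:visual}. Up to quasisymmetry, $X_f$ depends only on the Thurston class of $f$. By Bonk--Meyer~\cite{BM} and Ha\"\i ssinsky--Pilgrim~\cite{HPcxc}, $X_f$ is quasisymmetric to the round sphere exactly when $f$ is conjugate to a rational map.

We call $f$ \emph{obstructed} if, in addition to the assumptions above, it has hyperbolic orbifold and is not equivalent to a rational map. The quasisymmetric classification of the corresponding spheres is an open problem. The invariant that has been used to tell them apart is the Ahlfors regular conformal dimension. Bonk, Geyer and Pilgrim conjectured a formula for it in terms of Thurston matrices~\cite[Conjecture~6.4]{Bonk}. One inequality is due to Ha\"\i ssinsky and Pilgrim~\cite{HPdim}, and the other is proved in the recent preprint~\cite{BT}. The formula involves only the degrees with which the curves of the canonical obstruction lift.

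There is much more structure in $f$. By Pilgrim~\cite{Pil} and Selinger~\cite{Sel1,Sel2}, cutting along the canonical obstruction leaves a finite system of rational maps. Its first return maps are the \emph{small maps} of $f$. This decomposition is the counterpart of the geometric decomposition of a Haken $3$-manifold, which is preserved by quasi-isometries according to a theorem of Kapovich and Leeb~\cite{KL}. We ask whether $X_f$ likewise remembers the decomposition of $f$, and show that it always does.

The Julia sets of the small maps embed in $X_f$. We call the components of their iterated preimages \emph{pieces}. The rest of the sphere falls naturally into single points and \emph{leaves}, which are continua with two complementary components. Pieces, leaves and these points are the \emph{cells} of $f$; see~\S\ref{ss:cells}.

\begin{mainthm}\label{thm:A}
Let $f,g$ be obstructed maps, and let $h\colon X_f\to X_g$ be a quasisymmetric homeomorphism. Then $h$ maps every cell of $f$ onto a cell of $g$. A piece whose complement does not have exactly two components is mapped onto a piece.
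\end{mainthm}

No relation between $h$ and the dynamics is assumed. The theorem covers obstructions with leading eigenvalue $1$, for which the conformal dimension is that of the round sphere.

The proof shows that, for the modulus of exponent $2$, almost every continuum lies in a leaf. Finding a preferred foliation by means of modulus is an idea of Pansu~\cite{Pan}. Ha\"\i ssinsky and Pilgrim used curves of large combinatorial modulus to study spheres that attain their conformal dimension~\cite{HPmin}, and our Lemma~\ref{lem:frostman} is a version, for sets of varying size, of their estimate in~\cite{HPdim}. Partitions similar to ours were built by Cui, Peng and Tan for rational maps~\cite{CPT}; see also~\cite{DHS}. To place the small Julia sets in $X_f$ we use the expanding model of Bartholdi and Dudko~\cite{BD}.

\subsection{Small Julia sets}
Every Fatou component of a postcritically finite rational map has a B\"ottcher coordinate, which parametrizes its circle of prime ends by \emph{angles} in $\R/\Z$.

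\begin{mainthm}\label{thm:B}
Let $f,g,h$ be as in Theorem~\ref{thm:A}, and let $R$ be a small map of $f$ that is not conjugate to $z^{\pm d}$. Then there are a small map $R'$ of $g$ and $m\ge0$ such that $h(J(R))$ is a component of $g^{-m}(J(R'))$. The map $H=g^m\circ h\colon J(R)\to J(R')$ has the following properties.
\begin{enumerate}
\item Away from a finite set, $H$ is locally a quasisymmetric homeomorphism for the spherical metrics.
\item $H$ maps the boundary of each Fatou component of $R$ onto the boundary of a Fatou component of $R'$, and induces a locally bi-Lipschitz covering between their circles of angles.
\end{enumerate}
\end{mainthm}

For Sierpi\'nski carpet Julia sets, quasisymmetries are already very rigid, by Bonk, Lyubich and Merenkov~\cite{BLM}. Part~(2) needs no assumption on the topology of $J(R)$. It comes from the cells that run parallel to $J(R)$ in the surrounding sphere, much as in the rigidity theorem of Shanmugalingam and Xie~\cite{SX}.

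\subsection{A family of degree four}
Call $c\in\C$ a \emph{Misiurewicz parameter} if $0$ is strictly preperiodic under $z^2+c$.

\begin{mainthm}\label{thm:C}
To every Misiurewicz parameter $c\ne-2$ one can associate an obstructed map $f_c$ of degree $4$ with the following properties. Its canonical obstruction is one curve, which has two preimages of degree $2$, both isotopic to it. Its only small map is $z^2+c$. The spheres $X_{f_c}$ and $X_{f_{c'}}$ are quasisymmetrically equivalent if and only if $c'\in\{c,\overline c\}$.
\end{mainthm}

By~\cite[Theorem~1.1]{BT} all these spheres have conformal dimension $2$; this fact is not used in the proofs. For general obstructed maps, Theorems~\ref{thm:A} and~\ref{thm:B} give necessary conditions for quasisymmetric equivalence. We do not obtain a complete classification.

\subsection{Notation}
We write $P$ for the postcritical set of $f$, and consider curves up to isotopy in $S^2\setminus P$ unless stated otherwise. The symbols $\lesssim$ and $\asymp$ hide constants that do not depend on the level $n$ or on the points involved. A set \emph{crosses} an open annulus $B\subset S^2$ if it meets both components of $S^2\setminus B$. These components are the \emph{sides} of $B$.

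\section{The canonical decomposition of a visual sphere}
Throughout this section and the next, $f$ is an obstructed map.

\subsection{Visual metrics}\label{ss:visual}
Fix a Jordan curve through $P$. The \emph{$n$-tiles} are the closures of the complementary components of its preimage under $f^n$. Expansion means that their diameters tend to $0$. A metric $\rho$ is \emph{visual}, with factor $\Lambda>1$, if $\rho(x,y)\asymp\Lambda^{-n}$, where $n$ is the last level at which $x$ and $y$ lie in intersecting tiles. We use the following standard facts.
\begin{itemize}
\item[(V1)] The space $X_f=(S^2,\rho)$ is doubling. The $n$-tiles have diameter $\asymp\Lambda^{-n}$, and a ball of radius $\lambda\Lambda^{-n}$ meets at most $N(\lambda)$ of them. The map $f^j$ sends every $(n+j)$-tile homeomorphically onto an $n$-tile.
\item[(V2)] Any two points $x,y$ lie in a connected set of diameter $\lesssim\rho(x,y)$.
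\item[(V3)] $\rho(f^nx,f^ny)\lesssim\Lambda^n\rho(x,y)$.
\item[(V4)] There is $\delta_0>0$ such that $\diam Z\lesssim\Lambda^{-n}\diam f^n(Z)$ for every connected set $Z$ with $\diam f^n(Z)\le\delta_0$.
\end{itemize}
For (V1) see~\cite[Propositions~5.16 and~8.4, Lemma~8.11, Theorem~18.1]{BM}. Items (V2) and (V3) follow from the definition. By~\cite[Lemma~5.29]{BM}, a set $Z$ as in (V4) lies in a union of $n$-tiles with a common vertex, so $\diam Z\lesssim\Lambda^{-n}$. Applying this to the largest iterate that (V3) allows gives (V4).

By subdividing paths we deduce from (V4):
\begin{itemize}
\item[(V5)] The $f^n$-lifts of the paths in a fixed uniformly equicontinuous family have diameter $\lesssim\Lambda^{-n}$.
\end{itemize}

\subsection{The canonical obstruction}
Choose a complex structure $\sigma_0$ on $S^2$, and put $\sigma_n=(f^n)^*\sigma_0$. The \emph{canonical obstruction} $\Gamma$ consists of the essential simple closed curves whose hyperbolic length in $(S^2\setminus P,\sigma_n)$ tends to $0$.

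\begin{thm}[{\cite{Pil}, \cite[Propositions~2.2 and~3.2]{Sel2}}]\label{thm:canonical}
The set $\Gamma$ is a non-empty invariant multicurve, independent of $\sigma_0$. There are numbers $w_\gamma>0$ such that
\begin{equation}\label{eq:weights}
\sum_{\delta}\frac{w_{f(\delta)}}{\deg(f|_\delta)}\ge w_\gamma\qquad\text{for all }\gamma\in\Gamma,
\end{equation}
where $\delta$ ranges over the components of $f^{-1}(\Gamma)$ isotopic to $\gamma$.
\end{thm}

Each component $v$ of $S^2\setminus\Gamma$ gives a \emph{small sphere} $\widehat S_v$ when its boundary curves are collapsed to points, called \emph{nodes}. It is marked by its nodes and by its points of $P$. The map $f$ induces branched coverings $R_v\colon\widehat S_v\to\widehat S_{v'}$. They send nodes to nodes and marked points to marked points, and their critical values are marked.

\begin{thm}[{\cite[\S4.4]{BD}}]\label{thm:model}
The small spheres have complex structures in which the $R_v$ may be taken rational, with first return maps of degree at least $2$. Moreover, $f$ is Thurston equivalent to an expanding map $F$ of the following form. Remove from $\widehat S_v$ a disc about each node, to get a surface $\Sigma_v$. Then $S^2$ is obtained by joining the $\Sigma_v$ by annuli whose core curves form $\Gamma$, and
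\[F=R_v\quad\text{on }\Sigma_v\cap R_v^{-1}(\Sigma_{v'}).\]
The discs may be chosen arbitrarily small.
\end{thm}

The construction in~\cite{BD} applies because an expanding map has no Levy cycle, and a map with hyperbolic orbifold is not covered by a torus endomorphism. Equivalent expanding maps are topologically conjugate~\cite[Theorem~11.1]{BM}, and conjugacies are quasisymmetric for visual metrics. So we assume $f=F$, and take $\sigma_0$ to agree with the complex structure of $\widehat S_v$ on $\Sigma_v$.

For periodic $v$, let $J_v$ be the Julia set of the first return map. For the other $v$, put $J_v=R_v^{-1}(J_{v'})$. We call the components of $\widehat S_v\setminus J_v$ Fatou components. The theory of postcritically finite maps~\cite{DH1,Mil} gives the following.

Each $J_v$ is a locally connected continuum. Each Fatou component is a disc containing at most one marked point, and is eventually mapped onto a periodic component, which contains a superattracting point. That point is a node, since otherwise $f$ would have a periodic critical point. Conversely, nodes lie in Fatou components, since a periodic cycle of nodes without critical points would give a Levy cycle. In particular $J_v\ne\widehat S_v$, so $J_v$ has zero area.

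We take the removed discs compactly inside the Fatou components. Then
\[\JJ=\bigsqcup_vJ_v\subset S^2\]
is forward invariant, and $f=R_v$ near $J_v$. Hence $\JJ$ is open and closed in $f^{-1}(\JJ)$.

\subsection{Pieces, bands and cells}\label{ss:cells}
The components of $S^2\setminus\JJ$ are of two kinds. There are the Fatou components without a node, which are discs containing at most one point of $P$. For each $\gamma\in\Gamma$ there is also an annulus $A_\gamma$ with core $\gamma$, disjoint from $P$, whose two boundary components lie in different sets $J_v$.

\begin{defn}
A \emph{piece of level $n$} is a component of $f^{-n}(\JJ)$. A \emph{region of level $n$} is a component of $S^2\setminus f^{-n}(\JJ)$. A region is either a disc, or an annulus $B$ that $f^n$ maps onto some $A_\gamma$ as a covering. In the second case $B$ is called a \emph{band}, and $d_B$ denotes the degree of the covering.
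\end{defn}

There are finitely many pieces of level $n$, and each is also a piece of level $n+1$. So any two pieces are equal or disjoint. Each of the two boundary components of a band lies in a piece.

\begin{lem}\label{lem:size}
Let $W$ be a region of level $n$. If $W$ is a disc, then $\diam W\lesssim\Lambda^{-n}$. If $W$ is a band, then:
\begin{enumerate}
\item every point of $W$ is within $\lesssim\Lambda^{-n}$ of each boundary component of $W$, and of each fibre of $f^n|_W$;
\item $\diam W\lesssim d_W\Lambda^{-n}$;
\item the sides of $W$ are at distance $\gtrsim\Lambda^{-n}$ from each other.
\end{enumerate}
\end{lem}
\begin{proof}
By local connectivity, all but finitely many regions of level $0$ have diameter at most $\delta_0$, and (V4) applies to their preimages. Each of the others has a parametrization by a round disc or a cylinder that extends continuously to the boundary. In the case of a disc we put the point of $P$, if any, at the centre.

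Now apply (V5) to the images of radii of the disc, and of segments of bounded length in the cylinder. This gives the claim about discs, and (1) and (2). A connected set that crosses $W$ has an $f^n$-image meeting both boundary components of $f^n(W)$. So (3) follows from (V2) and (V3).
\end{proof}

Let $J$ be a piece of level $n$ and let $O$ be a component of $S^2\setminus J$, so $O$ is a disc. For $m\ge n$, the pieces of level $m$ in $O$ form a compact subset of $O$. Hence exactly one region $W_m(O)$ of level $m$ contains all points of $O$ close enough to $\partial O$. These regions decrease with $m$.

\begin{lem}\label{lem:adjacent}
For all large $m$, the region $W_m(O)$ is a band, with sides $S^2\setminus O$ and $O\setminus W_m(O)$. Every compact subset of $O$ is disjoint from $W_m(O)$ for large $m$.
\end{lem}
\begin{proof}
Write $f^m(J)=J_v$. The points of $O$ near $\partial O$ are sent by $f^m$ into a single Fatou component $U_m\subset\widehat S_v$, and $U_{m+1}=R_v(U_m)$. So $U_m$ contains a node for large $m$, which means that $W_m(O)$ is a band. The sets $S^2\setminus O$ and $O\setminus W_m(O)$ are compact and disjoint, and the first is connected, so they are the sides. The last claim follows from Lemma~\ref{lem:size}(1).
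\end{proof}

A band $B'\subset B$ is \emph{essential} in $B$ if it separates the sides of $B$.

\begin{cor}\label{cor:many}
Every band contains arbitrarily many essential bands of a common level.
\end{cor}
\begin{proof}
A band $B$ of level $n$ equals $W_n(O)$ for two discs $O$, one for each boundary component. For all large $m$ the two corresponding bands $W_m(O)$ are essential in $B$ and lie on opposite sides of a given core curve. Repeat the argument inside them.
\end{proof}

If $x$ lies in no piece, let $W_n(x)$ be the region of level $n$ containing $x$, and put $C(x)=\bigcap_nW_n(x)$. The \emph{cells} are the pieces and the sets $C(x)$. They partition $S^2$, and each cell is contained in, or disjoint from, any given region.

\begin{prop}\label{prop:cells}
Cells are continua with empty interior. A cell that is not a piece is a point or has exactly two complementary components. Any two points in different cells lie in different sides of some band.
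\end{prop}
\begin{proof}
The first claim is clear for pieces. Let $x$ lie in no piece, and write $W_n=W_n(x)$. If $J$ is a piece meeting $\partial W_n$, then Lemma~\ref{lem:adjacent} gives, for large $m$, a band of level $m$ with $J$ and $x$ in different sides. The side containing $x$ contains $\overline{W_m}$. Hence $\overline{W_m}\subset W_n$ for large $m$, and $C(x)$ is a continuum. Its interior is empty by Lemma~\ref{lem:size}.

Suppose that $W_n$ and $W_{n+1}$ are bands and that $W_{n+1}$ is not essential in $W_n$. Then $f^n$ is injective on $W_{n+1}$, so $d_{W_{n+1}}\le\deg f$. If this happens infinitely often, or if $W_n$ is a disc infinitely often, then $C(x)$ is a point by Lemma~\ref{lem:size}. Otherwise the $W_n$ are eventually essentially nested bands. Their sides then increase to two disjoint connected open sets, whose union is $S^2\setminus C(x)$.

Finally let $x,y$ lie in different cells. There is a piece $J$ and a component $O$ of $S^2\setminus J$ that contains exactly one of them. This is clear if $x$ or $y$ lies in a piece. Otherwise some $f^{-n}(\JJ)$ separates $x$ from $y$, and then so does one of its finitely many components. Now apply Lemma~\ref{lem:adjacent} to $O$.
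\end{proof}

\section{Moduli}
For a family $\FF$ of continua, let $\Mod_n(\FF)$ be the infimum of $\sum_Ta(T)^2$ over the weights $a\ge0$ on the $n$-tiles that satisfy
\[\sum_{T\cap K\ne\emptyset}a(T)\ge1\qquad\text{for all }K\in\FF.\]
We call $\FF$ \emph{negligible} if $\Mod_n(\FF)\to0$. In this section we find two kinds of negligible families, and construct a measure on continua that go around a band.

\subsection{Collars}
Fix a small $\varepsilon>0$. Choose finitely many pairs of Jordan domains $D'\Subset D$ such that the $D'$ cover $S^2$, each $D$ has diameter at most $\varepsilon$, and $\overline D\cap P$ is empty or a single point of $D'$. Given $x$ and $n$, take a pair for which $D'$ contains a ball of definite radius about $f^n(x)$. Let $U'_n(x)\subset U_n(x)$ be the components of $f^{-n}(D')$ and $f^{-n}(D)$ that contain $x$.

These sets are discs. The degree of $f^n$ on them is bounded, because no orbit meets a critical point twice. By (V2)--(V4) there is $c_0>0$ such that
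\begin{equation}\label{eq:collar}
B(x,c_0\Lambda^{-n})\subset U'_n(x),\qquad\diam f^j(U_n(x))\lesssim\varepsilon\Lambda^{j-n}\quad(0\le j\le n),
\end{equation}
and such that $U_n(x)\setminus\overline{U'_n(x)}$ has modulus at least $c_0$ for $\sigma_n$. We take $\varepsilon$ so small that, for $x\in\JJ$, the map $f^n|_{U_n(x)}$ is a composition of maps $R_v$. For such $x$ we have $\sigma_n=\sigma_0$ on $U_n(x)$.

Fix $k_0$ such that $(n+k_0)$-tiles have diameter less than $c_0\Lambda^{-n}$. For each such tile $T$ pick $x\in T$, and put $U'_T=U'_n(x)$ and $U_T=U_n(x)$. Then $T\subset U'_T$. By (V1), the sets $U_T$ of a given level have bounded overlap.

\subsection{Continua that cross a band}
Let $M_n(B)$ be the conformal modulus of the annulus $B$ for $\sigma_n$. Thus the essential loops in $B$ have modulus $M_n(B)$, and the curves crossing $B$ have modulus $1/M_n(B)$.

\begin{lem}\label{lem:infinite}
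For every band $B$ we have $M_n(B)\to\infty$.
\end{lem}
\begin{proof}
If $B$ has level $k$ then $M_n(B)=M_{n-k}(f^kB)/d_B$, so it is enough to treat $B=A_\gamma$. A band of level $1$ whose core is isotopic to $\gamma$ must lie in $A_\gamma$, and is essential there. So~\eqref{eq:weights} and Gr\"otzsch's inequality give $M_n(A_\gamma)\ge cw_\gamma$ for all $n$ and $\gamma$, by induction on $n$. Hence $M_n(B)$ is bounded below for every band $B$.

By Corollary~\ref{cor:many}, $A_\gamma$ contains three essential bands $B^-,B^0,B^+$ of a common level $k$, in this order. Their cores are components of $f^{-k}(\Gamma)$. The annulus between the cores of $B^0$ and $B^\pm$ contains a point $x^\pm\in f^{-k}(P)$. Indeed, after $f^{-k}(\Gamma\cup P)$ is removed from it, it becomes a union of covers of components of $S^2\setminus(\Gamma\cup P)$, and these have negative Euler characteristic. The points $x^\pm$ lie in no band of level $k$.

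Let $\Delta^\pm$ be the union of $B^\pm$ with its side not containing $B^0$. These are disjoint open discs that contain neither $x^-$ nor $x^+$.

By the definition of $\Gamma$ and the collar lemma, the core of $f^k(B^0)$ is isotopic to the core of an annulus in $S^2\setminus P$ whose $\sigma_{n-k}$-modulus tends to infinity with $n$. This annulus has a lift $E_n$, with $M_n(E_n)\to\infty$, whose core is isotopic to the core of $B^0$ rel $f^{-k}(P)$.

Let $\beta$ be an essential Jordan curve in $E_n$. It separates $x^-$ from $x^+$, so it is not contained in $\Delta^-\cup\Delta^+$. If it crosses neither $B^-$ nor $B^+$, it therefore avoids $\Delta^\pm\setminus B^\pm$. In that case it lies in $A_\gamma$, and is essential there. Subadditivity of modulus gives
\[M_n(E_n)\le M_n(A_\gamma)+\frac1{M_n(B^-)}+\frac1{M_n(B^+)}.\]
The last two terms are bounded.
\end{proof}

\begin{prop}\label{prop:cross}
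The family of continua that cross a given band $B$ is negligible.
\end{prop}
\begin{proof}
Map $(B,\sigma_n)$ conformally onto a flat cylinder of height $1$. Let $u\colon S^2\to[0,1]$ be the height function, extended continuously by $0$ and $1$ on the two sides. Its Dirichlet energy on $B$ is $1/M_n(B)$. For an $(n+k_0)$-tile $T$, let $a(T)$ be the length of the interval $u(T)$. This weight is admissible for the continua that cross $B$.

Let $t$ be an interior point of $u(T)$. The Jordan curve $\{u=t\}$ meets $U'_T$ and separates the sides of $B$. For large $n$, both sides have larger diameter than the disc $U_T$, so the curve is not contained in $U_T$. Hence it meets every essential loop of the annulus $U_T\setminus\overline{U'_T}$. Each such loop thus has length at least $a(T)$ in the conformal metric that equals $|\nabla u|$ on $B$ and $0$ elsewhere. Therefore
\[c_0\,a(T)^2\le\int_{U_T\cap B}|\nabla u|^2.\]
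By bounded overlap, $\sum_Ta(T)^2\lesssim1/M_n(B)$, which tends to $0$ by Lemma~\ref{lem:infinite}.
\end{proof}

\subsection{Continua in a piece}
We write $\diam_s$ and $|x-y|$ for diameter and distance in the spherical metric of $\widehat S_v$.

\begin{prop}\label{prop:piece}
For a piece $J$ and $\delta>0$, the family of continua in $J$ of diameter at least $\delta$ is negligible.
\end{prop}
\begin{proof}
Let $T$ be an $(n+k_0)$-tile meeting $J_v$, and define $U_T$ using a point $x\in T\cap J_v$. For large $n$, essential loops in $U_T\setminus\overline{U'_T}$ have spherical length at least $\diam_sT$. So $c_0(\diam_sT)^2\le\area(U_T)$. The sets $U_T$ have bounded overlap and lie in shrinking neighbourhoods of the null set $J_v$. Hence
\[\sum_{T\cap J_v\ne\emptyset}(\diam_sT)^2\to0\qquad\text{as }n\to\infty.\]

Now let $f^m(J)=J_v$. By (V4), the $f^m$-images of our continua have spherical diameter at least some $\delta'>0$. Give each tile $T$ of high level that meets $J$ the weight $\diam_s(f^mT)/\delta'$, and the other tiles weight $0$. This is admissible, and $f^m$ is boundedly many-to-one on tiles.
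\end{proof}

The same collars compare the two metrics on a Julia set; compare~\cite{HPcxc}.

\begin{lem}\label{lem:qs}
The visual and spherical metrics on $J_v$ are quasisymmetrically equivalent.
\end{lem}
\begin{proof}
Both metrics are doubling, and $J_v$ is connected. By~\cite[Theorem~10.19]{Hei} it suffices to show that $\rho(x,y)\le\rho(x,z)$ implies $|x-y|\lesssim|x-z|$. By compactness we may assume that $\rho(x,z)$ is small and positive.

Take the largest $n$ with $\rho(x,z)<c_0\Lambda^{-n}$, so that $y,z\in U'_n(x)$. Let $r$ be the spherical distance from $x$ to $\partial U_n(x)$. Since $U'_n(x)$ has bounded hyperbolic diameter in $U_n(x)$, Koebe's theorem gives $|x-y|\lesssim r$.

Suppose that $|x-z|/r$ is very small. Then the spherical segment $Z$ from $x$ to $z$ is hyperbolically short in $U_n(x)$. By the Schwarz lemma, $f^n(Z)$ is hyperbolically short in $D$, and it meets $D'$. So $\diam f^n(Z)$ is very small. By (V4), this contradicts $\diam Z\ge c_0\Lambda^{-n-1}$. Hence $|x-z|\gtrsim r$.
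\end{proof}

\subsection{Continua around a band}\label{ss:measure}
Fix a band $B_*$ of level $n_0$. Let $\Omega$ be the space of sequences $\omega=(B_n)_{n\ge n_0}$ in which $B_{n_0}=B_*$ and $B_{n+1}$ is an essential band of level $n+1$ in $B_n$. Put
\[K_\omega=\bigcap_n\overline{B_n}.\]
This continuum meets every continuum that crosses one of the $B_n$. Its diameter is bounded below independently of $\omega$, since each $B_n$ separates the sides of $B_*$.

For a band $B$ of level $n$ with $f^n(B)=A_\gamma$, put $w_B=w_\gamma$. The map $f^n$ matches the essential bands $B'$ of level $n+1$ in $B$ with those of level $1$ in $A_\gamma$, and degrees multiply. So~\eqref{eq:weights} becomes
\[\sum_{B'}w_{B'}/d_{B'}\ge w_B/d_B.\]
Define a probability measure $\nu$ on $\Omega$ by passing from $B$ to $B'$ with probability proportional to $w_{B'}/d_{B'}$. Write $\nu[B]$ for the measure of the set of sequences through $B$. Every essential band $B\subset B_*$ then satisfies
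\begin{equation}\label{eq:nu}
0<\nu[B]\lesssim1/d_B.
\end{equation}

\begin{lem}\label{lem:frostman}
There are constants $C,\lambda$ with the following property. Let $(E_i)$ be a finite family of non-degenerate continua, such that no point lies in the $(\lambda\diam E_i)$-neighbourhood of $E_i$ for more than $N$ values of $i$. Then
\[\sum_i\nu\{\omega:K_\omega\cap E_i\ne\emptyset\}^2\le CN.\]
\end{lem}
\begin{proof}
In this proof all bands are essential in $B_*$. Choose a point $a_\gamma$ in each $A_\gamma$. For $m\ge n_0$, define a probability measure $\mu_m$ on $S^2$ as follows. For each band $B$ of level $m$, with $f^m(B)=A_\gamma$, distribute the mass $\nu[B]$ equally among the points of $B\cap f^{-m}(a_\gamma)$.

Let $B$ be a band of level $n\le m$. The restriction of $\mu_m$ to $B$ has mass $\nu[B]$. It is invariant under the deck group of $f^n|_B$, because that group preserves each essential band in $B$. The group has order $d_B$, and its orbits are the fibres of $f^n|_B$. By Lemma~\ref{lem:size}(1), there is thus a constant $C_1$ such that
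\begin{equation}\label{eq:mu}
\mu_m\{y\in B:\rho(x,y)\le C_1\Lambda^{-n}\}\ge\nu[B]/d_B\qquad\text{for all }x\in\overline B.
\end{equation}

Let $n_i\ge n_0$ be the least integer with $\Lambda^{-n_i}\le\diam E_i$, and take $m\ge\max_in_i$. Let $\mathcal B_i$ be the set of bands of level $n_i$ whose closures meet $E_i$. Each of them contains an $f^{n_i}$-preimage of some $a_\gamma$ within $\lesssim\Lambda^{-n_i}$ of $E_i$. So the cardinality of $\mathcal B_i$ is bounded, by (V1).

Let $E_i^+$ be the $(\lambda\diam E_i)$-neighbourhood of $E_i$, with $\lambda>C_1$. By the Cauchy--Schwarz inequality, \eqref{eq:nu} and~\eqref{eq:mu},
\[\nu\{K_\omega\cap E_i\ne\emptyset\}^2\lesssim\sum_{B\in\mathcal B_i}\nu[B]^2\lesssim\sum_{B\in\mathcal B_i}\frac{\nu[B]}{d_B}\le\mu_m(E_i^+).\]
Now sum over $i$.
\end{proof}

\section{Quasisymmetric maps}
Let $f,g$ be obstructed maps, and let $h\colon X_f\to X_g$ be a quasisymmetric homeomorphism. Objects attached to $g$ carry a prime where needed.

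\subsection{Cells}
\begin{lem}\label{lem:null}
Let $B_*$ be a band of $f$, with the measure $\nu$ of~\S\ref{ss:measure}. If $\FF$ is a negligible family in $X_g$, then $h(K_\omega)\notin\FF$ for $\nu$-almost every $\omega$.
\end{lem}
\begin{proof}
Let $T$ range over the $n$-tiles of $g$, and put $E_T=h^{-1}(T)$. By quasisymmetry, $h$ maps the $(\lambda\diam E_T)$-neighbourhood of $E_T$ into the $(\lambda'\diam T)$-neighbourhood of $T$, with $\lambda'$ independent of $T$ and $n$. By (V1) for $g$, Lemma~\ref{lem:frostman} applies to $(E_T)$ with $N$ independent of $n$.

If $a$ is admissible for $\FF$, then $\{\omega:h(K_\omega)\in\FF\}$ has outer measure at most
\[\sum_Ta(T)\,\nu\{K_\omega\cap E_T\ne\emptyset\}\le\Big(CN\sum_Ta(T)^2\Big)^{1/2}.\]
The right-hand side can be made arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $C'$ be a cell of $g$, and suppose that $C=h^{-1}(C')$ is not contained in a cell of $f$. By Proposition~\ref{prop:cells}, the continuum $C$ crosses a band $B_*$ of $f$. So it meets all the associated continua $K_\omega$.

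The map $g$ has countably many bands. By Proposition~\ref{prop:cross} and Lemma~\ref{lem:null}, almost every $h(K_\omega)$ crosses none of them, and hence lies in a single cell of $g$. That cell must be $C'$. Thus
\begin{equation}\label{eq:inside}
K_\omega\subset C\qquad\text{for $\nu$-almost every }\omega.
\end{equation}
If $C'$ is a piece, this contradicts Proposition~\ref{prop:piece} and Lemma~\ref{lem:null}.

Otherwise $C$ has empty interior and at most two complementary components. Choose five essential bands $B^1,\dots,B^5$ of a common level in $B_*$, in this order. By~\eqref{eq:nu} and~\eqref{eq:inside}, $C$ meets every path that crosses $B^2$ or $B^4$. So the non-empty sets $B^1\setminus C$, $B^3\setminus C$ and $B^5\setminus C$ meet three different components of $S^2\setminus C$. This is again a contradiction.

So $h^{-1}$ maps cells into cells. The same holds for $h$ by symmetry, so $h$ maps cells onto cells. Finally, a piece is not a point, so the last assertion follows from Proposition~\ref{prop:cells}.
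\end{proof}

\subsection{Angles}
Let $O$ be a complementary component of a piece of $f$. For large $n$, write $W_n=W_n(O)$ and $d_n=d_{W_n}$. Then $1\le d_{n+1}/d_n\le\deg f$, and $d_n\to\infty$ by Lemma~\ref{lem:size}(2).

Let $\mathbb T_O$ be the circle of prime ends of $O$. The parametrization of $f^n(W_n)$ by a cylinder lifts to $W_n$, and the lift extends continuously to the boundary by (V4). So there is a continuous landing map $\pi\colon\mathbb T_O\to\partial O$.

The map $f^n$ induces a covering of degree $d_n$ from $\mathbb T_O$ onto the circle of angles of one of the finitely many Fatou components with a node. Pull back Lebesgue measure and normalize, to get a probability measure $\ell_O$ on $\mathbb T_O$. It does not depend on $n$, since the maps $R_v$ are affine on angles. If the piece is some $J_v$, then $\ell_O$ is the angular measure of the Fatou component that corresponds to $O$.

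\begin{prop}\label{prop:angles}
Suppose that $h$ maps a piece $J$ onto a piece. Let $O$ be a component of $S^2\setminus J$, and put $O'=h(O)$. Then the homeomorphism $(\mathbb T_O,\ell_O)\to(\mathbb T_{O'},\ell_{O'})$ induced by $h$ is bi-Lipschitz.
\end{prop}
\begin{proof}
We begin with two estimates, valid for large $n$ and for both $f$ and $g$. Lemma~\ref{lem:size} gives
\begin{equation}\label{eq:depth}
\dist(z,\partial O)\asymp\Lambda^{-n}\qquad\text{for }z\in W_n\setminus W_{n+1}.
\end{equation}
If $I\subset\mathbb T_O$ is an arc with $\ell_O(I)=1/d_n$, then $\pi|_I$ is an $f^n$-lift of the boundary loop of a Fatou component with a node. So (V3) and (V5) give $\diam\pi(I)\asymp\Lambda^{-n}$. Since $\diam\pi(I)$ is monotone in $I$ and $d_{n+1}/d_n$ is bounded, we get for arbitrary arcs
\begin{equation}\label{eq:arc}
\ell_O(I)\asymp1/d_n\quad\Longleftrightarrow\quad\diam\pi(I)\asymp\Lambda^{-n},
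\end{equation}
the constants on each side controlling those on the other.

Let $Y_n$ be the boundary component of $W_n$ that lies in $O$. By Lemma~\ref{lem:size}, its points are at distance $\asymp\Lambda^{-n}$ from $\partial O$, and every point of $\partial O$ is within $\lesssim\Lambda^{-n}$ of it.

The set $Y_n$ lies in a piece, so $h(Y_n)$ lies in a single cell of $g$ by Theorem~\ref{thm:A}. That cell is contained in, or disjoint from, each band $W'_m=W_m(O')$. Hence for large $n$ there is one integer $m=m(n)$, tending to infinity with $n$, such that
\[h(Y_n)\subset W'_m\setminus W'_{m+1}.\]

Now let $\ell_O(I)=1/d_n$. Choose $x\in\pi(I)$, and $z\in Y_n$ with $\rho(x,z)\lesssim\Lambda^{-n}$. Then
\[\diam\pi(I)\asymp\rho(x,z)\asymp\dist(z,\partial O).\]
Quasisymmetry and~\eqref{eq:depth} for $g$ give
\[\diam h(\pi(I))\asymp\rho'(hx,hz)\asymp\dist(hz,\partial O')\asymp\Lambda'^{-m}.\]
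By~\eqref{eq:arc} for $g$ we get $\ell_{O'}(hI)\asymp1/d'_m$, and $m$ does not depend on the position of $I$.

Dividing $\mathbb T_O$ into $d_n$ such arcs shows that $d'_m\asymp d_n$. So $\ell_{O'}(hI)\asymp\ell_O(I)$ for all arcs of length $1/d_n$, uniformly in $n$. As $d_n\to\infty$, the same holds for all arcs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The components of $S^2\setminus J(R)$ correspond bijectively to the Fatou components of $R$. If there were exactly two, their centres would be totally invariant under $R^2$, and $R$ would be conjugate to $z^{\pm d}$. So $h(J(R))$ is a piece, by Theorem~\ref{thm:A}. Some iterate $g^m$ maps it onto the Julia set of a small map $R'$.

By (V2)--(V4), $g^m$ is a bi-Lipschitz homeomorphism of the visual metric near each of its non-critical points. So (1) follows from Lemma~\ref{lem:qs}. Part (2) is Proposition~\ref{prop:angles}, together with the fact that $g^m$ is affine on angles.
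\end{proof}

\section{Quadratic dendrites}
Let $c\ne-2$ be a Misiurewicz parameter, and put $p(z)=z^2+c$. We recall some facts from~\cite{DH1,Mil}. The Julia set $J(p)$ is a dendrite, strictly larger than the Hubbard tree, and $p$ has at least three finite postcritical points.

Write $t\sim_pt'$ if the external rays of angles $t,t'$ land together. This relation is closed and invariant under doubling, and distinct classes do not cross. It determines $c$. Indeed, the only class containing a pair $t,t+\frac12$ is that of the critical point, and the parameter ray of angle $2t$ lands at $c$.

\subsection{The maps $f_c$}
Compactify two copies $\C_1,\C_2$ of $\C$ by circles at infinity. Glue them along these circles into an oriented sphere $S^2$, with equator $\gamma$. Compactify $\C^*$ to an annulus $Y$ in the same way. Choose $a,b$ so that
\[\phi(z)=a(z^2+z^{-2})+b\]
has finite critical values $c$ and $p(c)$. Consider the maps
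\[p\colon\C_1\to\C_1,\qquad\phi\colon Y\to\C_2,\qquad p\colon\C_2\to\C_1.\]
Each of the four boundary circles of their domains covers $\gamma$ with degree $2$. Glue $\C_1$ and $\C_2$ to the two ends of $Y$ by isomorphisms of these coverings. We obtain a sphere with a branched covering of degree $4$ onto $S^2$. Identify this sphere with $S^2$ by a homeomorphism that is the identity on large discs in $\C_1$ and $\C_2$. We make the choices for $c$ and $\overline c$ mirror images of each other when $c\ne\overline c$.

The result is a Thurston map without periodic critical points. Its postcritical set consists of the finite postcritical points of $p$ in $\C_1$, and the points $c,p(c)$ in $\C_2$. It has at least five elements, so the orbifold is hyperbolic. The curve $\gamma$ has two preimages of degree $2$, both isotopic to $\gamma$. So $\{\gamma\}$ is an obstruction with eigenvalue $1$, and the map is not equivalent to a rational map~\cite{DH2}.

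\begin{lem}\label{lem:example}
This map is equivalent to an obstructed map $f_c$, with canonical obstruction $\{\gamma\}$ and with $p$ as its only small map.
\end{lem}
\begin{proof}
Up to isotopy, every essential curve disjoint from $\gamma$, other than $\gamma$, lies in $\C_1$. Among such curves the pullback relation is that of the polynomial $p$. So no multicurve made of them has leading eigenvalue at least $1$.

Suppose that $(\delta_i)$ is a Levy cycle, so that $\delta_i$ is isotopic to a lift of $\delta_{i+1}$ of degree $1$. Since $\gamma$ has two preimages isotopic to itself, geometric intersection numbers satisfy $\iota(\delta_{i+1},\gamma)\ge2\iota(\delta_i,\gamma)$. So they all vanish. The cycle does not contain $\gamma$, and the previous paragraph excludes it.

A Thurston map that has no Levy cycle and is not doubly covered by a torus endomorphism is equivalent to an expanding map, by~\cite[Theorem~A]{BD}. As there are no periodic critical points, that map is expanding on the whole sphere. Call it $f_c$.

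An annulus about $\gamma$ of modulus $M$ has two disjoint preimages about $\gamma$, of modulus $M/2$ each. So the hyperbolic length of $\gamma$ in $\sigma_n$ stays bounded. By the collar lemma, no curve of $\Gamma$ crosses $\gamma$. If $\Gamma\setminus\{\gamma\}$ were non-empty, it would have leading eigenvalue at least $1$ by~\eqref{eq:weights}, which is impossible. Hence $\Gamma=\{\gamma\}$. The only periodic small sphere is the one containing $\C_1$, and its return map is $p$.
\end{proof}

\subsection{Rigidity}
Let $q(z)=z^2+c'$ be a second polynomial of the same kind. We view $\sim_p$ and $\sim_q$ as $\Z$-periodic relations on $\R$.

Call an interval $[a,b]$ of length less than $1$ \emph{free} for $p$ if $a<b$, $a\sim_pb$, and the closed sector between these two rays that contains the rays with angles in $(a,b)$ has no postcritical point. Every branch of $p^{-k}$ is defined on such a sector. Hence, for $k\ge0$, $N\in\Z$ and $t,t'\in[a,b]$,
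\begin{equation}\label{eq:free}
t\sim_pt'\quad\Longrightarrow\quad2^{-k}(t+N)\sim_p2^{-k}(t'+N),
\end{equation}
and the interval $2^{-k}([a,b]+N)$ is again free.

Free intervals exist, because $J(p)$ has cut points outside the Hubbard tree. By~\eqref{eq:free}, every interval then contains a free one.

\begin{lem}\label{lem:affine}
If $X_{f_c}$ and $X_{f_{c'}}$ are quasisymmetrically equivalent, then there are an affine map $\alpha(t)=st+r$ with $s\ne0$ and an interval $I$ such that
\begin{equation}\label{eq:affine}
t\sim_pt'\iff\alpha(t)\sim_q\alpha(t')\qquad\text{for all }t,t'\in I.
\end{equation}
\end{lem}
\begin{proof}
Theorem~\ref{thm:B} gives a map $H\colon J(p)\to J(q)$, whose action on external angles lifts to a bi-Lipschitz homeomorphism $\psi$ of $\R$. Choose a point $t_0$ at which $\psi$ is differentiable, and whose ray lands at a point where $H$ is locally injective. For $t,t'$ near $t_0$ we then have $t\sim_pt'$ if and only if $\psi(t)\sim_q\psi(t')$.

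Put
\[\psi_k(t)=2^k\psi\big(2^{-k}(t+\lfloor2^kt_0\rfloor)\big)-\lfloor2^k\psi(t_0)\rfloor.\]
Along a subsequence, $\psi_k$ converges locally uniformly to an affine map $\alpha$ of slope $\psi'(t_0)\ne0$, and $\psi_k^{-1}$ converges to $\alpha^{-1}$.

By~\eqref{eq:free} and the closedness of $\sim_q$, the map $\alpha$ carries $\sim_p$ into $\sim_q$ on every interval free for $p$. In the same way, $\alpha^{-1}$ carries $\sim_q$ into $\sim_p$ on every interval free for $q$. Take $I$ inside an interval free for $p$, such that $\alpha(I)$ is free for $q$.
\end{proof}

\begin{lem}\label{lem:rigid}
If~\eqref{eq:affine} holds with $s>0$, then $c=c'$.
\end{lem}
\begin{proof}
We first show that $s$ is a power of $2$. Take $[a,b]$ free for $p$, and $j\in\Z$ such that $L=2^js(b-a)$ lies in $[\frac13,\frac23)$. For large $k$, the interval $2^{-k}([a,b]+N)$ lies in $I$ for a long run of consecutive integers $N$. Apply $\alpha$ to its endpoints, and multiply by $2^{k+j}$. Letting $k\to\infty$ along a subsequence, we find $u$ such that
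\[u+\theta\sim_qu+\theta+L\]
for every $\theta$ in the closed subgroup of $\R/\Z$ generated by $2^js$.

Suppose that $s\notin\Z[\frac12]$. Then this subgroup contains $1/m$ for some odd $m\ge3$. Since $1/m\le L<1-1/m$, each of the above chords crosses its rotation by $1/m$ or shares an endpoint with it. So the $m$ rays with angles in $u+\frac1m\Z$ land together.

Doubling once if necessary, we may assume that their landing point is not critical. Then $q$ preserves the cyclic order of these rays. But doubling does not preserve the cyclic order of the vertices of a regular $m$-gon. Hence $s\in\Z[\frac12]$. By symmetry $1/s\in\Z[\frac12]$, so $s=2^i$ for some $i\in\Z$.

Next, the sector of a free interval in $I$ contains a non-empty open subset of $J(p)$, and $p^k$ maps this subset onto $J(p)$ for all large $k$. So every pair $t\sim_pt'$ is, modulo $1$, of the form $2^k\tau,2^k\tau'$ with $\tau\sim_p\tau'$ in $I$. Apply $\alpha$ to $\tau,\tau'$ and multiply by $2^{k-i}$. This gives
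\[t+2^{k-i}r\sim_qt'+2^{k-i}r.\]
Thus rotation by $2^kr$ carries $\sim_p$ into $\sim_q$ for all large $k$. The same argument for $\alpha^{-1}$ shows that rotation by $-2^kr$ carries $\sim_q$ into $\sim_p$ for all large $k$.

So, for large $k$, the rotations by $2^kr$ and by $2^{k+1}r$ both carry $\sim_p$ onto $\sim_q$. Their difference, which is the rotation by $2^kr$, therefore preserves $\sim_p$. Hence $\sim_p$ and $\sim_q$ coincide, and $c=c'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The maps $f_c$ are given by Lemma~\ref{lem:example}. Mirror images have isometric visual spheres, which proves one implication.

Conversely, suppose that the two spheres are quasisymmetrically equivalent, and take $\alpha$ from Lemma~\ref{lem:affine}. Replacing $c'$ by its complex conjugate changes the sign of the external angles of $q$. So we may assume $s>0$, and then Lemma~\ref{lem:rigid} gives $c=c'$.
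\end{proof}

\end{document}
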